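\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}

\title{Hypercyclic operators on inductive limits\\ via rank one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin determined which inductive limits of sequences of separable Banach spaces, and which countable direct sums of Fr\'echet spaces, carry a hypercyclic operator. We give a short self-contained proof of both characterizations. One elementary lemma, which steers an orbit by rank one perturbations, replaces the two inductive constructions of the original proof. A single linear dependence replaces the structure theory of multicyclic operators on $\phi$.
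\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and $\Z_+=\{0,1,2,\dots\}$. Topological vector spaces are Hausdorff, subspaces are linear and operators are continuous and linear. The operators from $X$ to $Y$ form the space $L(X,Y)$, with the usual abbreviations $L(X)$ and $X'$. For $f\in X'$ and a vector $y$, the operator $x\mapsto f(x)y$ is written $f\otimes y$. Vectors are {\it linearly independent modulo} a subspace $N$ if their images in $X/N$ are linearly independent. The phrase {\it infinite dimensional modulo} $N$ is understood in the same way.

Inductive limits and direct sums are taken in the locally convex sense, and the summands of a direct sum are non-zero. Thus a linear map from such a space to a locally convex space is continuous if it is continuous on each step, respectively on each summand. An {\it LB-space} is the inductive limit of an increasing sequence of Banach spaces with continuous inclusions. The direct sum and the product of countably many copies of $\K$ are denoted by $\phi$ and $\omega$. An {\it $\ell_1$-sequence} is a null sequence $\{x_k\}$ for which $\sum a_kx_k$ converges whenever $a\in\ell_1$. A locally convex topology is {\it weak} if it equals $\sigma(X,X')$.

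An operator $T\in L(X)$ is {\it hypercyclic} if some orbit $\{T^kx:k\in\Z_+\}$ is dense, and {\it cyclic} if some orbit has dense linear span. On a non-zero space, a hypercyclic operator is cyclic and has dense range, because a dense set stays dense when one point is removed.

Besides the theorems of Hahn--Banach and Baire, we use only the following textbook facts; see \cite{pcb,schaefer} for the first two and \cite[Chapter~1]{bm} for the third.
\begin{itemize}\itemsep=-2pt
\item[(F1)] Every subspace of $\phi$ is closed and is either finite dimensional or isomorphic to $\phi$. Every linear map from $\phi$ to a topological vector space is continuous.
\item[(F2)] A locally convex space whose topology is not weak has a continuous seminorm with kernel of infinite codimension. An infinite dimensional Fr\'echet space whose topology is weak is isomorphic to $\omega$.
\item[(F3)] (Birkhoff) An operator $T$ on a separable Banach space is hypercyclic if, for all non-empty open sets $U$ and $U'$, some $T^k(U)$ meets $U'$.
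\end{itemize}

Hypercyclic operators exist on all separable infinite dimensional Banach spaces, by work of Ansari \cite{ansari} and Bernal-Gonz\'alez \cite{bernal} based on a theorem of Salas \cite{salas}. Bonet and Peris \cite{bp} extended this to Fr\'echet spaces and to inductive limits of separable Banach spaces with a dense step, and noted that $\phi$ has no such operator. Bonet, Frerick, Peris and Wengenroth \cite{bfpw} found one on the direct sum of countably many copies of $\ell_1$. The complete answer for inductive limits of separable Banach spaces and for direct sums of Fr\'echet spaces is due to Shkarin \cite{shk}; see also the earlier version \cite{shk0}. Later, Peris \cite{peris} gave a hypercyclicity criterion which covers the example of \cite{bfpw}, and Bonet, Kalmes and Peris \cite{bkp} studied shifts on inductive limits of sequence spaces. These two papers concern particular operators, and we know of no proof of Shkarin's characterizations other than his own.

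\subsection{Results}

The four theorems below are from \cite{shk}; our contribution is their proof. The main one is the following.

\begin{theorem}\label{lb}
Let an infinite dimensional space $X$ be the inductive limit of separable Banach spaces $X_0\subseteq X_1\subseteq\cdots$, and let $E_n$ be the closure of $X_n$ in $X$. These four statements are equivalent:
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{lb}.1)}] no operator on $X$ is hypercyclic;
\item[{\rm(\ref{lb}.2)}] no operator on $X$ with dense range is cyclic;
\item[{\rm(\ref{lb}.3)}] $X\cong Y\times\phi$ for an inductive limit $Y$ of a sequence of separable Banach spaces, the first of which is dense in $Y$;
\item[{\rm(\ref{lb}.4)}] $E_{n+1}/E_n$ is finite dimensional for all but finitely many $n$ and non-zero for infinitely many $n$.
\end{itemize}
\end{theorem}

Infinite dimensionality is tacit in \cite{shk}. It cannot be omitted, since $X=\K$ satisfies (\ref{lb}.1) and none of the other conditions. The non-existence part comes from the next statement.

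\begin{theorem}\label{times}
If no quotient of a topological vector space $X$ is isomorphic to $\phi$, then no operator on $X\times\phi$ with dense range is cyclic.
\end{theorem}

The method also gives both results of \cite{shk} on direct sums.

\begin{theorem}\label{fre}
The direct sum of a sequence of Fr\'echet spaces carries a hypercyclic operator exactly when all the summands are separable and infinitely many of them are infinite dimensional.
\end{theorem}

\begin{theorem}\label{sum}
Suppose that each of the locally convex spaces $X_n$, $n\in\Z_+$, contains an $\ell_1$-sequence with dense linear span and that none of their topologies is weak. Then $\bigoplus X_n$ carries a hypercyclic operator.
\end{theorem}

We keep from \cite{shk} the order of the implications in Theorem~\ref{lb}, the opening of the proof of Theorem~\ref{times}, the separate treatment of $\omega$, and the idea of redirecting an orbit when it reaches a new step. Successive perturbations were used earlier by Grivaux \cite{grivaux} to prescribe orbits in Banach spaces.

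There are two main simplifications. First, the constructions in \cite{shk} build the operator and the orbit together, and must keep the image of each step dense in the next one throughout. We start instead from a crude forward shift and ask only that its powers have infinite rank modulo each $E_n$. Finite rank perturbations cannot destroy this property. Lemma~\ref{steer} then produces the dense orbit with no estimates, for inductive limits and direct sums alike. It rests on an observation familiar in control theory as invariance under state feedback \cite{wonham}: the orbits of $y$ under $R$ and under $R+f\otimes y$ have the same linear span. Second, Theorem~\ref{times} is proved in a few lines, without the classification of multicyclic operators on $\phi$ and the degree count used in \cite{shk}.

\section{Triangular operators}

The first lemma is a variant of the usual nuclear operator construction \cite{ansari,bp,shk}.

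\begin{lemma}\label{tri}
Let $N$ be a closed subspace of an LB-space $X$, let $v_0,v_1,\ldots\in X$ be linearly independent modulo $N$, and let $y_0,y_1,\dots$ be any vectors in a Banach space $Z$. Then some $A\in L(X,Z)$ vanishes on $N$ and maps $\spann\{v_0,\dots,v_k\}$ onto $\spann\{y_0,\dots,y_k\}$ for every $k$.
\end{lemma}

\begin{proof}
Let $X_n$ be the Banach steps of $X$. The subspace $N+\spann\{v_j:j<k\}$ is closed, so some $f_k\in X'$ vanishes on it and has $f_k(v_k)=1$. Choose $c_k>0$ with $c_k\|y_k\|\,\|f_k|_{X_n}\|\leq2^{-k}$ for all $n\leq k$. The series $A=\sum c_kf_k\otimes y_k$ converges in the norm of every $L(X_n,Z)$, so $A\in L(X,Z)$. It vanishes on $N$, and $Av_k\in c_ky_k+\spann\{y_j:j<k\}$ for every $k$.
\end{proof}

The second lemma is needed only when a step is dense. It is a known form of Salas's theorem; see \cite{dsw,shk0} and \cite[Chapter~2]{bm}. We include a proof, in which the classical Pad\'e approximation of $e^t$ takes the place of the customary determinant computation.

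\begin{lemma}\label{exp}
Let $Z$ be a separable Banach space, $B\in L(Z)$, and $V$ a dense subspace with $B(V)=V$. If each vector of $V$ is annihilated by a power of $B$, then $e^B$ is hypercyclic.
\end{lemma}

\begin{proof}
Given $u\in V$, choose $n\geq1$ and $a\in V$ with $B^nu=0$ and $B^na=u$. Since $\partial=d/dt$ is nilpotent on the polynomials of degree less than $n$, one of them, $p$, satisfies $(1+\partial)^np=n!\,e^{-t}+O(t^n)$ as $t\to0$. Then $\partial^n(e^tp)=n!+O(t^n)$, that is,
$$
e^tp(t)=q(t)+t^n+O(t^{2n})\quad\text{with }\deg q<n.
$$
For real $s\neq0$ put $u_s=s^{-n}p(sB)a$. As $B^{2n}a=0$, we have $e^{sB}u_s=s^{-n}q(sB)a+u$. Hence $u_s\to0$ and $e^{sB}u_s\to u$ as $|s|\to\infty$. For $u,v\in V$, the vectors $z_k=e^{-kB}u_{-k}+v_k$ therefore satisfy $z_k\to u$ and $e^{kB}z_k\to v$. Now apply (F3).
\end{proof}

\section{Operators on $X\times\phi$}

\begin{lemma}\label{baire}
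If there are a Fr\'echet space $F$ and $J\in L(F,X)$ with dense range, then no quotient of $X$ is isomorphic to $\phi$.
\end{lemma}

\begin{proof}
Let $C\in L(X,\phi)$ and write $\phi$ as a union of finite dimensional subspaces $\Phi_n$. The closed subspaces $(CJ)^{-1}(\Phi_n)$ cover $F$, so by Baire's theorem one of them equals $F$. By density $C(X)\subseteq\Phi_n$, and $C$ is not onto.
\end{proof}

\subsection{Proof of Theorem~\ref{times}}

Suppose that $T\in L(X\times\phi)$ has dense range and that an orbit $T^kz=(x_k,u_k)$ has dense span. Writing the second component of $T(x,u)$ as $Cx+Du$, we have
\begin{equation}\label{rec}
u_{k+1}=Cx_k+Du_k.
\end{equation}
The operator $C$ has finite rank. Otherwise, by (F1), $C(X)\cong\phi$ and the continuous bijection $X/\ker C\to C(X)$ has a continuous inverse, contrary to the hypothesis. Next, $\spann\{T^kz:k\geq m\}$ is dense because $T^m$ has dense range. Since subspaces of $\phi$ are closed,
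\begin{equation}\label{tail}
\spann\{u_k:k\geq m\}=\phi\quad\text{for every }m\in\Z_+.
\end{equation}

Put $W_n=\spann\{u_0,\dots,u_n\}$ and fix $N$ with $C(X)\subseteq W_N$. By (\ref{tail}), $u_{N+1}$ is a combination of later terms, so the sequence $\{u_k\}_{k>N}$ is linearly dependent. Thus $u_{n+1}\in W_n$ for some $n\geq N$. Now (\ref{rec}) gives $Du_k\in W_n$ for $k\leq n$, so $D(W_n)\subseteq W_n$. By (\ref{rec}) again, every $u_k$ lies in the finite dimensional space $W_n$. This contradicts (\ref{tail}). \qed

\section{Hypercyclic operators on countable unions of spaces}

\begin{definition}
A {\it filtration} of a locally convex space $X$ is a sequence of closed subspaces $E_0\subseteq E_1\subseteq\cdots$ with union $X$, such that every linear map $X\to X$ which is continuous on each $E_n$ is continuous.
\end{definition}

The closures of the steps of an inductive limit form a filtration, and so do the partial sums of a direct sum. We say that an orbit {\it leaves} a set if it is not contained in that set.

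\begin{lemma}\label{steer}
Let $\{E_n\}$ be a filtration of $X$, let $V$ be a subspace of $X$ and let $S\in L(X)$. Assume that for each $m$ there is $j$ such that $S^j(V)$ is infinite dimensional modulo $E_m$. If $U_0,U_1,\dots$ are subsets of $X$ with $V\subseteq\spann U_k$ for all $k$, then some orbit of some $T\in L(X)$ meets every $U_k$.
\end{lemma}

\begin{proof}
If $R\in L(X)$ and $R-S$ has finite rank, then so has $R^j-S^j$. Hence for each $m$ there is $j$ with $R^j(V)\not\subseteq E_m$. As $V\subseteq\spann U_k$, it follows that
\begin{equation}\label{escape}
\text{for all $k$ and $m$, the $R$-orbit of some $y\in U_k$ leaves $E_m$.}
\end{equation}

Fix $x\in U_0$ whose $S$-orbit leaves $E_0$, and put $T_0=S$, $m_0=0$. We construct finite rank perturbations $T_k$ of $S$ and integers $m_0<m_1<\cdots$ such that $T_{k+1}=T_k$ on $E_{m_k}$ and
\begin{itemize}
\item[$(*)$] the $T_k$-orbit of $x$ leaves $E_{m_k}$, and its initial segment $O_k$, up to and including the first point outside $E_{m_k}$, meets $U_k$.
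\end{itemize}
Suppose that $T_k$ and $m_k$ are given, and let $w$ be the last point of $O_k$. Take $f\in X'$ vanishing on $E_{m_k}$ with $f(w)=1$, and take $m_{k+1}>m_k$ with $w\in E_{m_{k+1}}$. Put $R=T_k-f\otimes T_kw$. By (\ref{escape}) there is $y\in U_{k+1}$ whose $R$-orbit leaves $E_{m_{k+1}}$. Define
$$
T_{k+1}=R+f\otimes y.
$$
Then $T_{k+1}=T_k$ on $E_{m_k}$ and $T_{k+1}w=y$. So the $T_{k+1}$-orbit of $x$ runs through $O_k$, which lies in $E_{m_{k+1}}$, and then arrives at $y$. The linear span of the $T_{k+1}$-orbit of $y$ is invariant under $R=T_{k+1}-f\otimes y$, and therefore contains the $R$-orbit of $y$. Hence the $T_{k+1}$-orbit of $y$ leaves $E_{m_{k+1}}$ too, which proves $(*)$ for $k+1$.

Let $T$ be the linear map equal to $T_k$ on $E_{m_k}$ for each $k$. It is continuous because $\{E_n\}$ is a filtration, and the $T$-orbit of $x$ contains every $O_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{lb}}

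The implication (\ref{lb}.3)$\Rightarrow$(\ref{lb}.2) follows from Lemma~\ref{baire} and Theorem~\ref{times}, and (\ref{lb}.2)$\Rightarrow$(\ref{lb}.1) was noted in the introduction.

\medskip
(\ref{lb}.4)$\Rightarrow$(\ref{lb}.3). Fix $N$ such that $E_{n+1}/E_n$ is finite dimensional for $n\geq N$. Put $Y=E_N$ and $Y_n=Y\cap X_n$. Each $Y_n$ is a closed subspace of the separable Banach space $X_n$, and $Y_N=X_N$ is dense in $Y$. The dimension of $X/Y$ is countably infinite, so there is a linear surjection $Q:X\to\phi$ with kernel $Y$. It is continuous, since on each $X_n$ it has finite rank and closed kernel. A linear right inverse $G$ of $Q$ is continuous by (F1). Thus $P=I-GQ$ is a continuous projection onto $Y$, and $(P,Q):X\to Y\times\phi$ is an isomorphism.

It remains to see that $Y$ is the inductive limit of $\{Y_n\}_{n\geq N}$. The inductive limit topology is at least as strong as the one induced by $X$. Conversely, each finite dimensional space $GQ(X_n)$ lies in some $X_m$ with $m\geq\max\{n,N\}$, so $P$ maps $X_n$ continuously into $Y_m$. Hence $P$ is continuous from $X$ to the inductive limit. Since $P$ is the identity on $Y$, the two topologies agree.

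\medskip
(\ref{lb}.1)$\Rightarrow$(\ref{lb}.4). Assuming that (\ref{lb}.4) fails, we find a hypercyclic operator. There are two possibilities.

{\bf Case 1:} $E_n$ is eventually constant. After discarding finitely many steps, $X_0$ is dense in $X$ and hence infinite dimensional. Choose linearly independent $v_0,v_1,\dots$ whose span $V$ is dense in the Banach space $X_0$. Apply Lemma~\ref{tri} with $N=\{0\}$, $Z=X_0$ and $(y_0,y_1,y_2,\dots)=(0,v_0,v_1,\dots)$ to obtain $A\in L(X,X_0)$. Its restriction $B\in L(X_0)$ satisfies $B(V)=V$ and $B^{k+1}v_k=0$. By Lemma~\ref{exp}, $e^B$ has an orbit which is dense in $X_0$, and hence in $X$. This is also an orbit of the operator $I+\bigl(\sum_{j\geq1}B^{j-1}/j!\bigr)A\in L(X)$, which extends $e^B$.

{\bf Case 2:} $E_n/E_{n-1}$ is infinite dimensional for infinitely many $n$. For these $n$, the dense subspace $X_n$ of $E_n$ is infinite dimensional modulo $E_{n-1}$. Passing to a subsequence of the steps, we may assume that this holds for all $n\in\Z_+$, where $E_{-1}=\{0\}$. Let $V_n\subseteq X_n$ be the span of an infinite sequence which is linearly independent modulo $E_{n-1}$. Lemma~\ref{tri} gives $A_n\in L(X,X_{n+1})$ vanishing on $E_{n-1}$ with $A_n(V_n)=V_{n+1}$. Put
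$$
S=\sum_{n=0}^\infty A_n.
$$
On $E_n$ this sum reduces to $A_0+\dots+A_n$. Therefore $S\in L(X)$, $S(E_{n-1})\subseteq E_n$, and $S$ induces the same map $E_n/E_{n-1}\to E_{n+1}/E_n$ as $A_n$. By induction,
$$
S^n(V_0)+E_{n-1}=V_n+E_{n-1},
$$
so $S^n(V_0)$ is infinite dimensional modulo $E_{n-1}$.

Choose a countable base of non-empty open sets in each Banach space $X_n$, and list all these sets as $U_0,U_1,\dots$. Each $U_k$ spans one of the $X_n$, so its span contains $V_0$. By Lemma~\ref{steer}, an orbit of some $T\in L(X)$ meets every $U_k$. The closure of this orbit contains every $X_n$, so $T$ is hypercyclic. \qed

\section{Hypercyclic operators on direct sums}

The next lemma contains Theorem~\ref{sum}.

\begin{lemma}\label{sums}
Let $X=\bigoplus_{n\in\Z_+}X_n$, where each locally convex space $X_n$ contains an $\ell_1$-sequence with dense span. Suppose that infinitely many $X_n$ are isomorphic to $\omega$, or that infinitely many have a topology which is not weak. Then $X$ carries a hypercyclic operator.
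\end{lemma}

\begin{proof}
Summation against the given sequence, which is bounded, defines $J_n\in L(\ell_1,X_n)$ with dense range. Let $n_0<n_1<\cdots$ index summands that are all of the first kind or all of the second. We need infinite dimensional subspaces $V_i\subseteq X_{n_i}$ and operators $A_i\in L(X_{n_i},X_{n_{i+1}})$ with
$$
V_0\subseteq J_{n_0}(\ell_1)\quad\text{and}\quad A_i(V_i)=V_{i+1}.
$$
For copies of $\omega$, take $V_0=J_{n_0}(\ell_1)$ and let the $A_i$ be isomorphisms. In the other case, (F2) gives $\pi_i\in L(X_{n_i},Z_i)$ with dense range in an infinite dimensional Banach space $Z_i$: factor out the kernel of the seminorm and complete. As $\pi_iJ_{n_i}$ has dense range, there is a sequence in $\ell_1$ which it maps to a linearly independent sequence. Let $L_i$ be the span of the former sequence and $V_i=J_{n_i}(L_i)$. By Lemma~\ref{tri}, applied to the Banach space $Z_i$, some $B_i\in L(Z_i,\ell_1)$ maps $\pi_i(V_i)$ onto $L_{i+1}$. Take $A_i=J_{n_{i+1}}B_i\pi_i$.

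Let $S\in L(X)$ act as $A_i$ on $X_{n_i}$ and as zero on the other summands, and let $E_m=X_0\oplus\dots\oplus X_m$. Then $S^j(V_0)=V_j$ is infinite dimensional modulo $E_m$ once $n_j>m$. For each $m\geq n_0$, take the images under $J_0\oplus\dots\oplus J_m$ of a countable base of non-empty open sets of $(\ell_1)^{m+1}$. The span of each image contains $V_0$, so Lemma~\ref{steer} provides an orbit that meets all of them. Its closure contains every $E_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{fre}}

In a separable Fr\'echet space, a dense sequence can be rescaled to a null sequence, and this is an $\ell_1$-sequence with dense span. Sufficiency thus follows from Lemma~\ref{sums} and (F2).

Conversely, a direct sum with a dense orbit is separable, and so are its summands, being continuous images of it. If only finitely many summands were infinite dimensional, the sum would be isomorphic to $F\times\phi$ with $F$ a Fr\'echet space. This is excluded by Lemma~\ref{baire} and Theorem~\ref{times}. \qed

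\end{document}
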